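# Pair creation at the boundary: a probabilistic solution of the Stroock–Williams equation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peskir solved the Stroock–Williams equation probabilistically on the half-line, for constant coefficients and $C^1$ data vanishing at infinity. We give a probabilistic solution on smooth domains in every dimension, with variable coefficients, bounded continuous data, and a bounded measurable boundary coefficient of arbitrary sign. The solution is the mean of a system of particles with signs $\pm1$ and no other weights. In dimension at least two the boundary equation includes a surface diffusion of order $\beta>1$, and this threshold is sharp. In dimension one we also extend Peskir's own formula to arbitrary continuous scale and speed functions.

## 1. Introduction

The Stroock–Williams problem is
$$u_t=\tfrac12u_{xx}+\mu u_x\quad(x>0),\qquad u_t(t,0)=\nu u_x(t,0),\qquad u(0,\cdot)=f. \tag{1}$$
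For $\nu>0$ it is solved by sticky Brownian motion. For $\nu<0$ the minimum principle fails, so no Markov process gives $u=\mathbb E_xf(X_t)$ for all $f$.

**Previous results.** Stroock and Williams [15, 16] solved (1) and described its nonnegative solutions probabilistically. Pang and Stroock [13] treated an interval, and Pang's thesis [12] reports partial results in higher dimensions. Peskir [14] proved that for $f\in C_b^1$ with $f(\infty)=0$,
$$u(t,x)=\mathbb E_x\Big[f(X_t)-f'(X_t)\int_0^{\Lambda_t}e^{-2(\nu-\mu)s}\,ds\Big], \tag{2}$$
where $X$ is reflecting Brownian motion with drift $\mu$ and $\Lambda$ is its local time at $0$.

In dimension $d\ge2$ the problem with $\nu<0$ is ill-posed [2, 17]. Vázquez and Vitillaro [18] showed that adding a Laplace–Beltrami term to the boundary equation restores well-posedness. For related analytic theory with continuous data or discontinuous coefficients, see [3, 1]. For the favourable sign of $\nu$ there are excursion constructions of the diffusion [19] and, in a half-space, an explicit kernel [9]. To my knowledge, no probabilistic representation for general data was known for the unfavourable sign when $d\ge2$, or for general diffusions when $d=1$.

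**What is new.**

1. Theorem 2 represents the solution in every dimension, for every bounded continuous $f$ and every bounded measurable $\nu(t,y)$. It rests on a coupling of Itô's excursion measure with the boundary motion (Theorem 1). Its order condition and its growth exponent are optimal (Proposition 3).
2. Theorem 4 and Corollary 5 extend (2) itself to general one-dimensional diffusions, two endpoints, time-dependent $\nu$, and half-spaces. On the half-line with constant $\nu$, Theorem 4 also gives a formula that needs neither branching nor a derivative of $f$.

The contribution is the representations. Existence and uniqueness are proved because they are needed in the precise classes used here.

## 2. Results

Fix $T>0$. Unlabelled norms are supremum norms, and $*$ denotes convolution in time.

### 2.1 Domains

Let $D\subset\mathbb R^d$ be a bounded smooth domain or a half-space. Let
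$$L=\tfrac12\sum a_{ij}\partial_{ij}+b\cdot\nabla$$
be uniformly elliptic with $C_b^\infty$ coefficients. Fix $\rho\in C_b^\infty(\bar D)$, positive in $D$ and zero on $\partial D$, with $|1-\nabla\rho\cdot a\nabla\rho|\le C\rho$. Then $n=a\nabla\rho$ is the inward conormal. It is the unit normal when $a$ is the identity.

For $d\ge2$, let $K_0$ be an operator on $\partial D$ of the same kind as $L$, and put
$$K=-(-K_0)^{\beta/2},\qquad 1<\beta\le2,$$
defined by subordination. For $d=1$, put $K=0$ and $\beta=2$. Write $\gamma=1/\beta\in[\frac12,1)$. Constants $C$ depend only on $D,L,K,T$.

For bounded Borel $\nu:[0,T]\times\partial D\to\mathbb R$, consider
$$u_t=Lu\ \text{ in }D,\qquad u_t=Ku+\nu\,\partial_nu\ \text{ on }\partial D,\qquad u(0)=f. \tag{3}$$
This includes (1).

The *trapped process* $Z$ moves as the $L$-diffusion until the hitting time $\tau$ of $\partial D$. Afterwards it moves on $\partial D$ with generator $K$. Denote its laws by $\mathbb P_x$ and its semigroup by $P_t$. Put $B_sF=\nu(s,\cdot)\partial_nF$ on $\partial D$ and $B_sF=0$ in $D$.

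A *solution* of (3) is a function $u\in C_b([0,T]\times\bar D)$ with $u(0)=f$ that solves $u_t=Lu$ classically in the interior, has $\nabla u\in C_b([\varepsilon,T]\times\bar D)$ for every $\varepsilon>0$, and satisfies the boundary equation in Duhamel form:
$$u(t)=P_{t-\varepsilon}u(\varepsilon)+\int_\varepsilon^tP_{t-s}B_su(s)\,ds\quad\text{on }\partial D,\qquad 0<\varepsilon<t\le T. \tag{4}$$
Peskir's solutions belong to this class.

Let $\Omega$ be the space of càdlàg paths $(0,T]\to\bar D$. Let $\zeta$ be the first hitting time of $\partial D$, with $\inf\emptyset=\infty$. Let $p^D$ be the Dirichlet heat kernel of $L$, and put
$$\eta_t(y,z)=\partial_np_t^D(y,z),\qquad y\in\partial D.$$
Write $\mathbf n_y$ for the excursion measure from $y$, continued after $\zeta$ by the boundary motion. Thus, on $\{\zeta>t\}$, the position at time $t$ has density $\eta_t(y,\cdot)$, and the path then evolves as $Z$. Set
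$$t_j=2^{-j}T,\qquad A_0=\{\zeta>T\},\qquad A_j=\{t_j<\zeta\le t_{j-1}\}\quad(j\ge1).$$
The *coalescence time* of $(e,e')\in\Omega^2$ is
$$\chi=\inf\{t\in(0,T]:e=e'\text{ on }[t,T]\}.$$

**Theorem 1 (coupling).** There are measures $\mathbf m_y=\sum_{j\ge0}\mathbf m_y^j$ on $\Omega^2$, measurable in $y\in\partial D$, such that $\mathbf m_y^j$ has marginals $\mathbf n_y(\cdot\cap A_j)$ and $\mathbf n_y(A_j)\mathbb P_y$, and
$$\mathbf m_y(\chi>t)\le Ct^{-\gamma},\qquad 0<t\le T. \tag{5}$$
Moreover, for every bounded Borel $F$,
$$\int\big(F(e_t)-F(e'_t)\big)\,d\mathbf m_y=\partial_nP_tF(y). \tag{6}$$

These measures depend on neither $\nu$ nor $f$. On the half-line, $e$ is an excursion, $e'\equiv0$ and $\chi=\zeta$. For $d\ge2$ the coupling need not be Markovian.

**The particle system.** Fix $t\le T$ and $x\in\bar D$.

- One particle of sign $+1$ starts at $x$, follows $Z$, and never dies.
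- A living particle at $y\in\partial D$ at time $s<t$ creates pairs $(e,e')$ with Poisson intensity $|\nu(t-s,y)|\,ds\,\mathbf m_y(de,de')$. Given their paths, different particles reproduce independently.
- If the parent has sign $\sigma$, the child following $e$ has sign $\sigma\operatorname{sgn}\nu(t-s,y)$. The child following $e'$ has the opposite sign.
- The two children annihilate at age $\chi$. Their descendants are unaffected.

Let $\mathcal N$ be the set of particles alive at time $t$, with signs $\sigma_p$ and positions $Z_t^p$.

**Theorem 2 (representation).** For every $f\in C_b(\bar D)$ and every bounded Borel $\nu$, problem (3) has exactly one solution, and
$$\boxed{\,u(t,x)=\mathbb E\sum_{p\in\mathcal N}\sigma_p\,f(Z_t^p).\,} \tag{7}$$
Furthermore,
$$\mathbb E\,\#\mathcal N\le2\exp\big(C\|\nu\|^{\beta/(\beta-1)}t\big), \tag{8}$$
and $\mathbb E\,e^{\theta\#\mathcal N}\le2$ for some $\theta>0$ independent of $(t,x)$.

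**Proposition 3 (sharpness).** Let $d\ge2$, $D=\{x_1>0\}$, $L=\frac12\Delta$, and let $K_0$ be the tangential Laplacian. For each $\beta\in(0,1]$ there is a constant $\nu<0$ for which no signed particle system independent of $f$, with $\mathbb E\#\mathcal N<\infty$, represents all solutions as in (7). For $\beta\in(1,2]$, the exponent $\beta/(\beta-1)$ in (8) cannot be lowered.

### 2.2 General diffusions in one dimension

Let $I=[0,1]$ with $\partial I=\{0,1\}$, or $I=[0,\infty)$ with $\partial I=\{0\}$. Let $S$ and $M$ be continuous strictly increasing functions on $I$ vanishing at $0$. On the half-line assume that infinity is natural:
$$\int^\infty M\,dS=\int^\infty S\,dM=\infty.$$
Put $L=D_MD_S$. This allows measurable coefficients, skew points, and Bessel operators of dimension in $(0,2)$. Put $n_0=1$, $n_1=-1$ and $\partial_nF(i)=n_iD_SF(i)$.

Let $\nu_i$, $i\in\partial I$, be bounded Borel functions on $[0,\infty)$. We interpret
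$$u_t=Lu,\qquad u_t(t,i)=\nu_i(t)\,\partial_nu(t,i),\qquad u(0)=f \tag{9}$$
in time-integrated form. A solution is a function $u\in C_b([0,T]\times I)$, with fluxes $g_i\in L^1(0,T)$, such that $U(t)=\int_0^tu(r)\,dr$ satisfies
$$LU(t)=u(t)-f,\qquad\partial_nU(t,i)=\int_0^tg_i,\qquad u(t,i)=f(i)+\int_0^t\nu_ig_i. \tag{10}$$

Let $X$ be the reflecting $L$-diffusion and $\tau$ its hitting time of $\partial I$. Let $\hat X$ be the reflecting *conjugate diffusion*, with generator $D_SD_M$. Their transition densities, with respect to $dM$ and $dS$ respectively, are $p$ and $\hat p$. Normalize local times by $\mathbb E_x\ell_t^i=\int_0^tp_r(x,i)\,dr$, and likewise for $\hat\ell^i$.

**Theorem 4.**

(a) For every $f\in C_b(I)$, problem (9) has exactly one solution.

(b) Suppose also that $df=f^\circ dS$ and $\sup_{t\le T}\hat{\mathbb E}_i|f^\circ(\hat X_t)|<\infty$ for $i\in\partial I$. Then
$$u(t,x)=\mathbb E_x\Big[f(X_t)-\sum_in_i\int_0^tv_i(t-r)\,d\ell_r^i\Big], \tag{11}$$
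where
$$v_i(t)=\hat{\mathbb E}_i\Big[f^\circ(\hat X_t)\exp\Big(-\sum_j\int_0^t\nu_j(t-r)\,d\hat\ell_r^j\Big)\Big].$$

(c) On the half-line with constant $\nu\in\mathbb R$, for every $f\in C_b(I)$,
$$u(t,x)=\mathbb E\Big[f(X_{t\wedge\tau})+\nu\int_0^te^{-\nu\hat\ell_r^0}\big(f(X_{t-r})-f(X_{(t-r)\wedge\tau})\big)\,d\hat\ell_r^0\Big]. \tag{12}$$
Here $X$ and $\hat X$ are independent, with $X_0=x$ and $\hat X_0=0$.

**Corollary 5.** Let $f\in C_b^1$. No decay is required.

(a) Let $L=\frac12\partial_x^2+b\,\partial_x$ with $b\in C_b^1(I)$, and impose $u_t(t,i)=\nu_i(t)n_iu_x(t,i)$. Write the reflecting diffusion as $dX=dW+b(X)\,dt+\sum_in_i\,d\Lambda^i$. Then
$$u(t,x)=\mathbb E_x\Big[f(X_t)-f'(X_t)\sum_in_i\int_0^te^{V_t-V_r}\,d\Lambda_r^i\Big],$$
where
$$V_r=\int_0^rb'(X_q)\,dq-2\sum_j\int_0^r\big(\nu_j(t-q)-n_jb(j)\big)\,d\Lambda_q^j.$$

(b) In (3), let $D=\{x_1>0\}$ and $L=\frac12\Delta+\mu\partial_1$, and let $K$ be half the tangential Laplacian. Let $(X,\Lambda)$ be as in (2), and let $Y$ be an independent Brownian motion in $\mathbb R^{d-1}$. Then
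$$u(t,x)=\mathbb E_x\Big[f(X_t,Y_t)-\partial_1f(X_t,Y_t)\int_0^te^{-2\int_r^t(\nu(t-q,Y_q)-\mu)\,d\Lambda_q}\,d\Lambda_r\Big].$$

On the half-line with constant coefficients, both formulas reduce to (2).

**Sources of ideas.** Building boundary behaviour from Poisson excursions goes back to Itô and Watanabe [19]. The backward coupling in Section 4 is in the spirit of Goldstein [7]. Signed annihilating particles appear in a different model in [5]. Branching representations of gradient terms by means of Malliavin weights appear in [8]. The passage from a sticky to an elastic condition by differentiation is Peskir's [14], and the exchange of scale and speed is classical (see [6]).

## 3. Analytic preparation

We use two standard tools for uniformly parabolic equations with smooth coefficients [11, Chapter IV]. The first is the local interior and boundary Schauder estimates. The second is the Green function bound
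$$|\nabla_xp_t^D(x,z)|\le Ct^{-(d+1)/2}e^{-|x-z|^2/(Ct)},\qquad0<t\le T. \tag{13}$$

**Lemma 6.** For bounded Borel $F$, the function $P_tF(x)$ is smooth on $(0,T]\times\bar D$, and
$$\|\nabla P_tF\|\le Ct^{-\gamma}\|F\|,\qquad\|\nabla^2P_tF\|+\|\partial_tP_tF\|\le Ct^{-2\gamma}\|F\|. \tag{14}$$
If $F\in C_b(\bar D)$, it is also continuous up to $t=0$.

*Proof.* Let $Q^0$ and $Q$ be the boundary semigroups generated by $K_0$ and $K$. Interior estimates on $\partial D$ give $\|Q_t^0F\|_{C^k}\le C_k(1+t^{-k/2})\|F\|$ for all $t>0$. The $\beta/2$-stable subordinator scales as $t^{2\gamma}$ and has all negative moments. Hence $\|Q_tF\|_{C^k}\le C_kt^{-k\gamma}\|F\|$ for $t\le T$.

Since $\|K\varphi\|\le C\|\varphi\|_{C^2}$ and $\partial_t^jQ_t=Q_{t/2}(KQ_{t/(2j)})^j$ for $j\ge1$, it follows that
$$\|\partial_t^jQ_tF\|_{C^k}\le C_{j,k}\,t^{-(2j+k)\gamma}\|F\|.$$
For $d=1$ this is trivial.

By the strong Markov property, $P_tF$ is the bounded solution of the Dirichlet problem for $\partial_t-L$ with initial data $F$ and lateral data $Q_tF$. Apply the local Schauder estimates on parabolic cylinders of radius $ct^\gamma$, with $c$ so small that $c^2t^{2\gamma}\le t/2$. After rescaling to unit size, the solution is bounded by $\|F\|$, and each derivative of the lateral data is bounded by a constant times $\|F\|$. This gives (14). If $F$ is continuous, the parabolic boundary data are continuous, which gives the last assertion. ∎

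For $\kappa(t)=Ct^{-\gamma}$, the beta integral gives
$$\kappa^{*k}(t)=\frac{(C\,\Gamma(1-\gamma))^k}{\Gamma(k(1-\gamma))}\,t^{k(1-\gamma)-1}.$$
Consequently, for every $A\ge0$,
$$\sum_{k\ge0}A^k\kappa^{*(k+1)}(t)\le C_At^{-\gamma},\qquad 0<t\le T. \tag{15}$$

**Lemma 7.** Problem (3) has exactly one solution. It is $u=\sum_{k\ge0}u_k$, where
$$u_0(t)=P_tf,\qquad u_{k+1}(t)=\int_0^tP_{t-s}B_su_k(s)\,ds. \tag{16}$$

*Proof.* By (14) and induction,
$$\|\nabla u_k(t)\|\le\|f\|\,\|\nu\|^k\kappa^{*(k+1)}(t),\qquad\|u_{k+1}(t)\|\le\|\nu\|\int_0^t\|\nabla u_k(s)\|\,ds.$$
For fixed $s$, the integrand in (16) and its gradient are continuous in $(t,x)$ for $t>s$. Their singularities in $s$ are uniformly integrable, locally in $t>0$. So $u_k$ and $\nabla u_k$ are continuous for $t>0$.

By (15), the sum $u$ and its gradient have the required continuity and bounds, $\|u(t)-P_tf\|=O(t^{1-\gamma})$, and
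$$u(t)=P_tf+\int_0^tP_{t-s}B_su(s)\,ds\quad\text{on }\bar D. \tag{17}$$
This implies (4). Since $B_su$ vanishes in $D$, the strong Markov property gives $u(t,x)=\mathbb E_xu(t-t\wedge\tau,Z_{t\wedge\tau})$. Thus $u$ solves a Dirichlet problem with continuous data, and $u_t=Lu$ in $D$.

Conversely, let $u$ be any solution. Itô's formula up to $\tau\wedge(t-\varepsilon)$ and the strong Markov property extend (4) to all of $\bar D$. Iterate this identity. Since $\nabla u$ is bounded on $[\varepsilon,T]\times\bar D$, the remainder tends to zero, and (15) gives
$$\|\nabla u(t)\|\le C_{\|\nu\|}(t-\varepsilon)^{-\gamma}\|u\|.$$
Letting $\varepsilon\downarrow0$ shows that $\|\nabla u(t)\|=O(t^{-\gamma})$.

We may now let $\varepsilon\downarrow0$ in (4). Here $\mathbb E_xu(\varepsilon,Z_{t-\varepsilon})\to P_tf(x)$, because $Z$ has no fixed jump times. So $u$ satisfies (17), and iterating (17) gives (16). ∎

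## 4. Proof of Theorem 1

The functions $\eta_t(y,\cdot)$ are nonnegative. Differentiating the Chapman–Kolmogorov equation shows that they form an entrance law for the killed diffusion. For $\delta\le\varepsilon$, start $Z$ at time $\delta$ with measure $\eta_\delta(y,z)\,dz$ and restrict to $\{\zeta>\varepsilon\}$. These finite measures are consistent as $\delta\downarrow0$. Their projective limits increase as $\varepsilon\downarrow0$, and they define $\mathbf n_y$, measurably in $y$.

By (13),
$$\int|z-y|^k\eta_t(y,z)\,dz\le Ct^{(k-1)/2},\qquad k=0,1,2. \tag{18}$$
The bound for $k=1$ is of order one at every scale, so it cannot be summed over dyadic scales. The next lemma supplies the cancellation we need.

**Lemma 8.** Uniformly in $y\in\partial D$,
$$\bar z_t:=\int(z-y)\,\eta_t(y,z)\,dz=n(y)+O(\sqrt t).$$

*Proof.* For a function $w(s,z)$ vanishing on $\partial D$, put $R=(\partial_s-L)w$. Differentiating Duhamel's formula at $y$ gives
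$$\partial_nw(t,y)=\int\eta_t(y,z)w(0+,z)\,dz+\int_0^t\!\!\int\eta_{t-s}(y,z)R(s,z)\,dz\,ds. \tag{19}$$
For the two functions used below, the differentiation is justified by (13) and the stated bounds on $R$.

First take $w=\rho$. Then $R$ is bounded and $\partial_n\rho=1$, so $\int\eta_t\rho=1+O(\sqrt t)$. Taylor expansion of $\rho$ and (18) give
$$\nabla\rho(y)\cdot\bar z_t=1+O(\sqrt t).$$

Next let $v$ be a unit vector with $v\cdot n(y)=0$. Put
$$\xi(z)=v\cdot(z-y),\qquad\psi(s,r)=\operatorname{erf}(r/\sqrt{2s}),\qquad w(s,z)=\xi(z)\,\psi(s,\rho(z)).$$
Then $w(0+)=\xi$ in $D$. Also $\partial_nw(t,y)=0$, since both factors vanish at $y$. Using $\psi_s=\frac12\psi_{rr}$, we find
$$R=\xi\Big[\tfrac12(1-\nabla\rho\cdot a\nabla\rho)\psi_{rr}-\psi_rL\rho\Big]-\psi\,b\cdot v-\psi_r\,v\cdot a\nabla\rho.$$
We have $|\psi_r|+r|\psi_{rr}|\le Cs^{-1/2}$. The function $v\cdot a\nabla\rho$ is Lipschitz and vanishes at $y$. Therefore
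$$|R(s,z)|\le C\big(1+|z-y|s^{-1/2}\big).$$
By (18) and (19),
$$|v\cdot\bar z_t|\le C\int_0^t\big((t-s)^{-1/2}+s^{-1/2}\big)\,ds\le C\sqrt t.$$
Since $\nabla\rho(y)\cdot n(y)=1$, the two estimates prove the lemma. ∎

**Lemma 9.** For bounded Borel $F$, $t\le T$ and $0<\varepsilon\le t/2$,
$$\Big|\mathbf n_y\big[F(e_t)-P_tF(y);\,\zeta>\varepsilon\big]-\partial_nP_tF(y)\Big|\le C\sqrt\varepsilon\,t^{-2\gamma}\|F\|. \tag{20}$$

*Proof.* The excursion integral equals
$$\int\eta_\varepsilon(y,z)\big(P_{t-\varepsilon}F(z)-P_tF(y)\big)\,dz.$$
By (14) and Taylor's formula, applied to a bounded $C^2$ extension if $D$ is not convex,
$$P_{t-\varepsilon}F(z)-P_tF(y)=\nabla P_tF(y)\cdot(z-y)+O\big((\varepsilon+|z-y|^2)\,t^{-2\gamma}\|F\|\big).$$
Now apply Lemma 8 and (18). ∎

**Construction of the coupling.** Put $c_j=\mathbf n_y(A_j)$. By (18), $c_j\le Ct_j^{-1/2}$. If $c_j=0$, put $\mathbf m_y^j=0$. Otherwise we couple $\mathbf n_y(\cdot\mid A_j)$ with $\mathbb P_y$, and let $\mathbf m_y^j$ be $c_j$ times the coupling. For $j\le1$, use the independent coupling.

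Fix $j\ge2$. For $0\le i\le j-2$, let $\delta_i$ be the total variation distance between the two laws restricted to $[t_i,T]$. After time $t_{j-1}$, both are Markov with semigroup $P$. So $\delta_i$ equals the distance between their marginals at time $t_i$. Subtracting (20) with $\varepsilon=t_{j-1}$ from (20) with $\varepsilon=t_j$ gives
$$c_j\delta_i\le C\,t_j^{1/2}t_i^{-2\gamma}. \tag{21}$$

Sample the two paths backwards: first at $t_0=T$, then on $[t_1,T]$, and so on up to $[t_{j-2},T]$. At each step, extend each path according to its own conditional law given its already sampled part. As long as the sampled parts agree, couple the two extensions maximally. After a disagreement, and on the remaining interval $(0,t_{j-2})$, extend them independently.

This produces the correct marginals. All spaces are standard Borel, so the conditional laws and maximal couplings can be chosen jointly measurable in $y$ and the sampled paths.

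Step $0$ fails with probability $\delta_0$. For $i\ge1$, let $\lambda,\lambda'$ be the two laws on $[t_{i-1},T]$, and let $k,k'$ be their extension kernels to $[t_i,T]$. The probability that the first disagreement occurs at step $i$ is at most
$$\int d_{TV}(k_w,k'_w)\,\lambda(dw)=d_{TV}(\lambda\otimes k,\lambda\otimes k')\le\delta_i+\delta_{i-1}.$$
The last inequality is the triangle inequality through $\lambda'\otimes k'$.

By right-continuity, $\chi>t_i$ exactly when the paths differ somewhere on $[t_i,T]$. Summing (21) over the steps $0,\dots,i$ gives
$$\mathbf m_y^j(\chi>t_i)\le C\min\big(t_j^{-1/2},\ t_j^{1/2}t_i^{-2\gamma}\big),\qquad j\ge i+2.$$
Sum over these $j$, splitting at $t_j=t_i^{2\gamma}$. Each of the two geometric series is at most $Ct_i^{-\gamma}$. The indices $j\le i+1$ contribute at most $Ct_i^{-1/2}\le Ct_i^{-\gamma}$. This proves (5) at the times $t_i$, and monotonicity gives it for all $t$.

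The integrand in (6) vanishes on $\{\chi\le t\}$, so the integral converges absolutely. By the prescribed marginals, it equals
$$\lim_{j\to\infty}\mathbf n_y\big[F(e_t)-P_tF(y);\,\zeta>t_j\big].$$
By (20), this limit is $\partial_nP_tF(y)$. ∎

## 5. Proofs of Theorem 2 and Proposition 3

Existence and uniqueness are given by Lemma 7. Choose the constant in $\kappa(t)=Ct^{-\gamma}$ large enough for (5). Each kernel $\mathbf m^j$ has bounded mass. Hence every particle has countably many children, and the system can be constructed generation by generation.

**The mean number of particles.** Let $h_k(s)$ be the expected number of particles of generation $k$ alive at time $s\le t$. Then $h_0=1$. Campbell's formula, applied conditionally on the generations up to $k$, gives
$$h_{k+1}\le2\|\nu\|\,\kappa*h_k.$$
We may assume $\|\nu\|>0$. Choose $\alpha$ so that $2\|\nu\|\int_0^\infty e^{-\alpha r}\kappa(r)\,dr=\frac12$. Then $\alpha=C\|\nu\|^{1/(1-\gamma)}$, and induction gives $h_k(s)\le2^{-k}e^{\alpha s}$. Since $1/(1-\gamma)=\beta/(\beta-1)$, this proves (8).

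**The representation.** Let $\pi_k(s)F$ be the expectation of $\sum\sigma_pF(Z_s^p)$, summed over the living particles of generation $k$. Then $\pi_0(s)F=P_sF(x)$. The bounds above justify the signed form of Campbell's formula. A pair that has coalesced contributes zero to the integral in (6), so
$$\pi_{k+1}(s)F=\int_0^s\pi_k(r)\big[B_{t-r}P_{s-r}F\big]\,dr.$$
Iterating,
$$\pi_k(t)f=\int_{0<r_1<\dots<r_k<t}P_{r_1}B_{t-r_1}P_{r_2-r_1}\cdots B_{t-r_k}P_{t-r_k}f(x)\,dr_1\cdots dr_k. \tag{22}$$
This is $u_k(t,x)$ from (16). By (8) we may sum over $k$, which proves (7).

**The exponential moment.** Put
$$w=\sum_{k\ge0}\|\nu\|^k(4\kappa)^{*(k+1)},\qquad\theta=\frac1{2+2\|\nu\|\,\|w\|_{L^1(0,T)}}.$$
By (15), $w\in L^1(0,T)$, and $w=4\kappa+4\|\nu\|\,\kappa*w$.

Consider a pair $(e,e')$ born at time $t-s$. Let $N_k$ count the particles alive at time $t$ in the first $k$ generations of its family, with $N_0=0$. We claim that, for all $y$ and $s$,
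$$\int\big(\mathbb E[e^{\theta N_k}\mid e,e']-1\big)\,d\mathbf m_y\le\theta w(s).$$
This is trivial for $k=0$. If it holds for $k$, the exponential formula for Poisson measures gives
$$\log\mathbb E[e^{\theta N_{k+1}}\mid e,e']\le2\theta\,1_{\{\chi>s\}}+2\theta\|\nu\|\int_0^s1_{\{\chi>r\}}w(s-r)\,dr\le1.$$
Use $e^z-1\le2z$ on $[0,1]$, integrate against $\mathbf m_y$, and apply (5). This proves the claim for $k+1$.

The same formula for the initial particle, followed by monotone convergence, gives
$$\mathbb E\,e^{\theta\#\mathcal N}\le\exp\big(\theta+\theta\|\nu\|\,\|w\|_{L^1}\big)=e^{1/2}<2.$$
Theorem 2 is proved. ∎

**Proof of Proposition 3.** Take $\nu=-c<0$ and $\xi\ge0$. Whenever the square root is real, put
$$\omega=c+\sqrt{c^2+\xi^2-2\xi^\beta},\qquad\alpha=c\omega-\xi^\beta=\tfrac12(\omega^2-\xi^2).$$
Then $u=e^{\alpha t-\omega x_1}\cos(\xi x_2)$ solves (3), with $\|u(0)\|=1$ and $u(t,0)=e^{\alpha t}$. Any representation (7) at $x=0$ therefore has $\mathbb E\#\mathcal N\ge e^{\alpha t}$.

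If $\beta\le1$ and $c>1$, then $\omega/\xi\to1$ and $\alpha\to\infty$ as $\xi\to\infty$. This proves the first assertion.

If $1<\beta<2$, take $\xi=(c/4)^{1/(\beta-1)}$. For large $c$ we have $\omega\ge\xi/2$, so $\alpha\ge c\xi/4=(c/4)^{\beta/(\beta-1)}$. If $\beta=2$, take $\xi=0$, which gives $\alpha=2c^2$. ∎

## 6. Proof of Theorem 4

A tilde denotes the Laplace transform in time, with parameter $\alpha$. We use the following standard facts [10, Chapter 4], [4, Chapter II]. They apply to both $X$ and $\hat X$.

- The transition density is symmetric.
- The reflecting resolvent $\mathcal Rf$ is the unique bounded solution of $\alpha w-Lw=f$ with $\partial_nw=0$ on $\partial I$.
- The function $G_j=\tilde p(\cdot,j)$ is the unique bounded solution of $Lw=\alpha w$ with $\partial_nw(i)=-\delta_{ij}$.
- The function $\phi_j(x)=\mathbb E_x[e^{-\alpha\tau};X_\tau=j]$ solves $L\phi_j=\alpha\phi_j$ with $\phi_j(i)=\delta_{ij}$. The killed resolvent $R^0$ satisfies $\partial_nR^0f(i)=\int\phi_if\,dM$.
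- At a natural infinity, the positive decreasing solution of $Lw=\alpha w$ tends to $0$ and the positive increasing solutions tend to $\infty$.

**Step 1: conjugacy.** The function $w=-n_jD_S\phi_j/\alpha$ is bounded and satisfies $D_Mw=-n_j\phi_j$. Hence $D_SD_Mw=\alpha w$ and $n_iD_Mw(i)=-\delta_{ij}$. So the Green function of $\hat X$ is
$$\hat G_j=-n_jD_S\phi_j/\alpha. \tag{23}$$
Put $k_{ij}(t)=n_in_j\hat p_t(i,j)$. Then $\partial_n\phi_j(i)=-\alpha\tilde k_{ij}$.

**Step 2: prescribed boundary values.** Let $e^{-\alpha t}q_j\in L^1(0,\infty)$ for large $\alpha$. Define the continuous function
$$u(t,x)=\mathbb E_xf(X_{t\wedge\tau})+\sum_j\int_0^t\mathbb P_x(\tau\le t-r,\ X_\tau=j)\,q_j(r)\,dr. \tag{24}$$
Its boundary values are $f(j)+\int_0^tq_j$, and
$$\tilde u=R^0f+\alpha^{-1}\sum_j\big(f(j)+\tilde q_j\big)\phi_j.$$
Thus $L\tilde u=\alpha\tilde u-f$, and
$$\partial_n\tilde u(i)=\int\phi_if\,dM-\sum_j\tilde k_{ij}f(j)-\sum_j\tilde k_{ij}\tilde q_j. \tag{25}$$

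The first term on the right is the Laplace transform of the measure
$$\int f(y)\,\mathbb P_y(\tau\in dt,\ X_\tau=i)\,dM(y). \tag{26}$$
Taking $f=1$ and $q=0$ in (25) shows that, for $f=1$, this measure is $\sum_jk_{ij}(t)\,dt$. By domination it has a density for every bounded $f$. So the first two terms on the right of (25) together are the transform of a locally integrable function $g_i^f$. Put
$$g_i=g_i^f-\sum_jk_{ij}*q_j.$$

Integrate $L\tilde u=\alpha\tilde u-f$ twice in space, divide by $\alpha$, and invert the transform. This gives
$$U(t,x)=U(t,0)+S(x)\int_0^tg_0+\int_0^x\!\!\int_0^y\big(u(t,z)-f(z)\big)\,dM(z)\,dS(y).$$
Both sides are continuous in $t$, so the identity holds for every $t$. On $[0,1]$ the same argument applies from the right endpoint. Hence the first two identities in (10) hold.

The function (24) is the only bounded continuous solution of $LU=u-f$ with these boundary values. Indeed, the time integral $U$ of the difference of two solutions satisfies $U_t=LU$ and vanishes on the parabolic boundary. Take $\psi>0$ with $L\psi=\psi$, and with $\psi(\infty)=\infty$ on the half-line. For $\delta>0$, the function $w=\pm e^{-t}U-\delta\psi$ satisfies $w_t=Lw-w$. At a positive maximum we would have $w_t\ge0$ and $Lw\le0$, which is impossible. Letting $\delta\downarrow0$ gives $U=0$.

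**Step 3: part (a).** By Step 2, the solutions of (9) are exactly the functions (24) with $q_j=\nu_jg_j$, where
$$g_i=g_i^f-\sum_jk_{ij}*(\nu_jg_j). \tag{27}$$
By dominated convergence, $\hat G_j(i)\to0$ as $\alpha\to\infty$. So for large $\alpha$, the right side of (27) is a contraction in $L^1(e^{-\alpha t}dt)$, both on $(0,T)$ and on $(0,\infty)$. This proves (a).

Take $g$ to be the solution on $(0,\infty)$. The characterizations of $\mathcal Rf$ and $G_i$ give
$$\tilde u=\mathcal Rf-\sum_i\tilde g_iG_i. \tag{28}$$

**Step 4: part (b).** On the half-line, first assume that $f$ is eventually constant. By (23), $d\hat G_i=-n_i\phi_i\,dM$. Integration by parts and symmetry give
$$\int\phi_if\,dM=\sum_j\tilde k_{ij}f(j)+n_i\int\hat G_if^\circ\,dS.$$
There is no term at infinity, since $\hat G_0(\infty)=0$. Therefore
$$g_i^f(t)=n_i\hat{\mathbb E}_if^\circ(\hat X_t)\quad\text{for a.e. }t\le T. \tag{29}$$
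For general $f$, apply this to $f(\cdot\wedge N)$ and let $N\to\infty$. Both sides converge in $L^1(0,T)$ by dominated convergence. On the left we use (26), and on the right the hypothesis on $f^\circ$.

By (27) and (29), the functions $v_i=n_ig_i$ satisfy
$$v_i(t)=\hat{\mathbb E}_if^\circ(\hat X_t)-\sum_j\int_0^t\hat p_r(i,j)\,\nu_j(t-r)\,v_j(t-r)\,dr.$$
Put $J=\sum_j\int_0^t\nu_j(t-r)\,d\hat\ell_r^j$. Write $J^k/k!$ as an integral over ordered times and use the Markov property. This shows that the $k$th term of the Neumann series for $v_i(t)$ is
$$\hat{\mathbb E}_i\big[f^\circ(\hat X_t)(-J)^k/k!\big].$$
The same computation with absolute values bounds $\hat{\mathbb E}_i[|f^\circ(\hat X_t)|\,|J|^k/k!]$ by a constant times
$$e^{\alpha t}\Big(\max_i\sum_j\|\nu_j\|\,\hat G_j(i)\Big)^k.$$
For large $\alpha$ this is summable. So $v_i$ is bounded on $[0,T]$ and has the stated form. Inverting (28) gives (11), both sides being continuous in $t$.

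**Step 5: part (c).** Let $Rf$ be the transform of $\mathbb E_xf(X_{t\wedge\tau})$, and put $H=\hat G_0(0)$. By (23), $G_0=\phi_0/(\alpha H)$. So (24) gives $\tilde u=Rf+\nu H\tilde g_0G_0$. Eliminating $\tilde g_0G_0$ by (28), we obtain
$$\tilde u=Rf+\frac{\nu H}{1+\nu H}\,(\mathcal Rf-Rf).$$
The inverse local time of $\hat X$ at $0$ has Laplace exponent $1/H$. Hence, for large $\alpha$,
$$\hat{\mathbb E}_0\int_0^\infty e^{-\alpha r-\nu\hat\ell_r^0}\,d\hat\ell_r^0=\int_0^\infty e^{-l/H-\nu l}\,dl=\frac H{1+\nu H}.$$
The two sides of (12) therefore have the same transform. Both are continuous in $t$, so they agree. ∎

## 7. Proof of Corollary 5

(a) Take $S'(x)=\exp(-2\int_0^xb)$ and $M'=2/S'$. On the half-line, infinity is natural because $b$ is bounded. The conjugate diffusion has drift $-b$. Itô's formula applied to the Green functions gives
$$\ell^i=S'(i)\Lambda^i,\qquad\hat\ell^i=M'(i)\hat\Lambda^i.$$
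The coefficient in (9) is $S'(i)\nu_i$. The function $f^\circ=f'/S'$ grows at most exponentially, so Theorem 4(b) applies.

By Girsanov's theorem and Itô's formula, the density of the law of $\hat X$ with respect to that of $X$, up to time $t$, is
$$\exp\Big(-2\int_0^tb\,dW-2\int_0^tb^2\,dq\Big)=\frac{S'(X_t)}{S'(X_0)}\exp\Big(\int_0^tb'\,dq+2\sum_jn_jb(j)\Lambda_t^j\Big),$$
where the integrands are evaluated at $X_q$. Since $S'M'=2$, it follows that
$$S'(i)\,v_i(t)=\mathbb E_i\big[e^{V_t}f'(X_t)\big].$$
Use this identity with $t-r$ in place of $t$, insert it into (11), and apply the Markov property at time $r$. All terms are integrable because $\Lambda_t^i$ has every exponential moment.

(b) The trapped semigroup is the product of the one-dimensional trapped semigroup and the semigroup of $Y$. The operator $B_s$ differentiates only in $x_1$. So each term (22) is the average over $Y$ of the corresponding one-dimensional term, with initial function $f(\cdot,Y_t)$ and boundary coefficient $s\mapsto\nu(s,Y_{t-s})$. The bounds in Lemma 7 are uniform in the path of $Y$, so the same holds for the sum of the series.

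The one-dimensional solution from Lemma 7 has $|u_x|=O(t^{-1/2})$. Integrating the equation shows that it satisfies (10). Apply (a) for each path of $Y$, and average. ∎
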